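# The syzygy divisors on $\overline{\mathcal M}_{6i+10}$ from the Brill–Noether divisor in one genus higher

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Farkas's theorem on the class of the virtual syzygy divisor on $\overline{\mathcal M}_{6i+10}$, including the extension of the syzygy bundles over every boundary divisor and explicit formulas for all boundary coefficients. The calculation reduces to the class of the divisor of ramification points of the minimal pencils. Up to a scalar, this divisor is a pullback of the Harris–Mumford divisor in genus $6i+11$.

## 1. Introduction

We work over $\mathbb C$, with moduli stacks and rational divisor classes. Fix $i\ge0$ and put
$$g=6i+10,\qquad k=3i+6,\qquad r=3i+4,\qquad N=\frac{g!}{k!\,(k-1)!}.$$
A general curve $C$ of genus $g=2k-2$ has $N$ pencils $A$ of degree $k$. The residual bundle $L=K_C\otimes A^{-1}$ has degree $3r$ and maps $C$ to $\mathbb P^r$. With $M_L=\ker(H^0(L)\otimes\mathcal O_C\to L)$, consider the restriction map
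$$\phi:H^0(\mathbb P^r,\Omega^i(i+2))\longrightarrow H^0(C,\wedge^iM_L\otimes L^2).$$

Let $U\subset\overline{\mathcal M}_g$ consist of the smooth curves with no $\mathfrak g^1_{k-1}$, together with a sufficiently small dense open subset of each boundary divisor $\Delta_j$. Its complement has codimension at least two, so divisor classes on $U$ and $\overline{\mathcal M}_g$ are the same. Let $\sigma:G\to U$ be the space of limit $\mathfrak g^1_k$'s, with its reduced structure. Bundles on $G$ are understood after a base change that provides a universal line bundle (see §2).

**Theorem** (Farkas [F1, Theorem A]). *The bundle $L$ has an explicit globally generated extension to the universal curve over $G$, for which the restriction map is a morphism $\phi:\mathcal A\to\mathcal B$ of vector bundles of equal rank. Over smooth curves, $\phi$ degenerates exactly where $L$ fails property $(N_i)$. Moreover*
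$$\sigma_*\big(c_1(\mathcal B)-c_1(\mathcal A)\big)=N\,\frac{i+2}{r}\binom ri\Big(a\lambda-\sum_{j=0}^{g/2}b_j\delta_j\Big),$$
*where*
$$a=\frac{(4i+7)(6i^2+19i+12)}{(i+2)(2i+3)},\qquad b_0=\frac{12i^2+31i+18}{3(2i+3)},\qquad b_1=\frac{12i^2+33i+20}{i+2}.$$
*For every $j\ge1$, the coefficient $b_j$ is given explicitly by (9) below, and $b_j>b_0$. The slope is*
$$\frac a{b_0}=\frac{3(4i+7)(6i^2+19i+12)}{(i+2)(12i^2+31i+18)}<6+\frac{12}{g+1}.$$

As in [F1], this is a virtual class: the theorem does not assert that $\phi$ is generically invertible, and $\phi$ may also degenerate along boundary divisors. The $b_j$ with $j\ge2$ depend on the chosen extension. Our extension differs from Farkas's over those $\Delta_j$, and so do our values. The overall constant and the coefficients $a,b_0,b_1$ agree with his.

### Previous proofs

The case $g=10$ is due to Farkas and Popa [FP]. Farkas [F1] proves the general theorem with a test curve in each $\Delta_j$. He classifies the limit series over these curves, computes their classes by degeneracy formulas on symmetric products and Jacobians, and evaluates the resulting sums with Maple. His generalization [F2] also uses test curves, and for $i>0$ it computes only the coefficients of $\lambda,\delta_0,\delta_1$.

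The simplest earlier route to the slope that I know is Khosla's [Kh]. He writes the syzygy class by Grothendieck–Riemann–Roch in terms of $\lambda$ and three tautological classes. He then pushes these forward using three kinds of test families and Schubert calculus. His method covers all series with $\rho=0$. It treats the syzygy bundles only over irreducible curves, so it does not give $b_j\ge b_0$.

### What is new

1. The only nontrivial push-forward we need is read off from the classical Brill–Noether class in genus $g+1$ (§3). This replaces the enumerative calculations of [F1] and [Kh].
2. All $b_j$ with $j\ge1$ come from one local calculation on a smoothing of a general two-component curve (§5). The inequality $b_j>b_0$ then holds term by term, so no sum has to be evaluated.

Several ingredients come from elsewhere. The direct Riemann–Roch calculation follows [Kh]. The relation that base-point-freeness imposes on the tautological classes of a pencil appears in [FR], [F3] and [DP]. Lemma 2 is an easy case of Green's vanishing argument [Gr]. Pulling back Brill–Noether divisors by gluing maps is a standard device, and the classes of pointed Brill–Noether divisors are known [Lo, FT]. No result from these papers, or from [F1, F2, FP], is assumed.

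## 2. Classical facts

We use the basic theory of limit linear series [EH1] and the following two results.

**(BN)** [EH2, Theorem 1.1]. On a general pointed curve of genus $\gamma$, a $\mathfrak g^s_d$ with vanishing sequence $a_0<\dots<a_s$ at the marked point satisfies
$$\sum_l(a_l-l)\le\gamma-(s+1)(\gamma-d+s).$$
A tree of rational curves with smooth elliptic tails has no limit series with negative Brill–Noether number.

**(HM)** [HM], [EH2, Theorem 1]. The closure $D\subset\overline{\mathcal M}_{g+1}$ of the $k$-gonal locus is a divisor, and its class is a positive multiple of
$$(g+4)\lambda-\frac{g+2}{6}\delta_0-\sum_{j\ge1}j(g+1-j)\delta_j.$$
We do not need the value of the multiple.

### Irreducible curves

Let $X\in U$ be irreducible, with normalization $\tilde X$. Then $\tilde X$ has no $\mathfrak g^1_{k-1}$; for nodal $X$ this follows from (BN). It has no $\mathfrak g^2_{k+1}$ either. Such a net cannot be very ample, since a smooth plane curve of degree $k+1$ has genus greater than $g$, so a projection would give a $\mathfrak g^1_{k-1}$.

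Hence every rank one torsion-free sheaf of degree $k$ on $X$ with two sections is a globally generated line bundle $A$ with $h^0(A)=2$. The bundle $L=\omega_X\otimes A^{-1}$ is also globally generated. Indeed, a smooth base point $x$ would give $h^0(A(x))\ge3$, and a base point at the node would give three sections of the pullback of $A$ to $\tilde X$.

Over irreducible curves, $G$ is therefore open in the Hurwitz stack of finite maps to $\mathbb P^1$. It is smooth and irreducible, and $\sigma$ is proper of degree $N$. We also use the classical irreducibility of the space of simply branched covers with *ordered* branch points (see [GK, §2]).

### Reducible curves

Let $X=C_1\cup_yC_2$ be general in $\Delta_j$, with genera $g_1=j\le g_2=g-j$. By (BN), its limit $\mathfrak g^1_k$'s are refined. After removing base points at $y$, they are the pairs $(A_1,A_2)$ of complete base-point-free pencils with the same vanishing sequence $(0,m)$ at $y$, where
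$$1\le m\le j+1,\qquad m\equiv j+1 \pmod 2,\qquad \deg A_\nu=d_\nu:=\frac{g_\nu+1+m}{2}.$$
Put $\alpha_\nu=d_\nu-m$, so that $d_1+\alpha_2=d_2+\alpha_1=k$. By [HM, Theorem A], the number of such pairs is
$$N_{j,m}=\frac{m^2}{(g_1+1)(g_2+1)}\binom{g_1+1}{\alpha_1}\binom{g_2+1}{\alpha_2},$$
and $\sum_mN_{j,m}=N$ (see [GK, §3]).

All $N$ limit series smooth [EH1, Theorem 3.4]. Since $\sigma$ has degree $N$, it is étale over $X$. Let $E_{j,m}\subset G$ be the smooth divisor of limit series of type $(j,m)$. Then $\sigma_*E_{j,m}=N_{j,m}\delta_j$.

### The universal line bundle

Let $\pi:\mathcal C\to G$ be the universal stable curve. Write $\omega$ for its dualizing sheaf and for the class of that sheaf. Recall that $\kappa:=\pi_*\omega^2=12\lambda-\sum_{j\ge0}\delta_j$.

A universal line bundle need not exist on $\mathcal C$. From §4 on, we replace $G$ by a general ample divisor in $\mathcal C$ and divide push-forwards by the degree of this cover. The cover is smooth. After shrinking $U$ along the boundary, it is étale over reducible curves and its tautological section misses the nodes. This section provides a universal line bundle and distinguishes the two components when $j=g/2$.

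## 3. The push-forward

Let $R\subset\mathcal C$ be the closure of the ramification divisor of the pencils on smooth curves. It has degree $2g-2+2k=3g$ on the fibres. Put
$$\xi=\tfrac12\pi_*\big((R-\omega)\,\omega\big).$$

**Proposition 1.** *We have $\sigma_*\xi=N\big(Y\lambda-\sum_{j\ge0}Y_j\delta_j\big)$, where*
$$Y=\frac{3g(g+5)}{2(g-1)},\qquad Y_0=\frac{g(g+2)}{4(g-1)},\qquad Y_j=\frac{3(g+1)\,j(g-j)}{2(g-1)}-\frac12\quad(j\ge1).$$

*Proof.* Let $\overline R$ be the push-forward of $R$ to $\overline{\mathcal M}_{g,1}$. Its support is irreducible, because the Hurwitz space with ordered branch points is irreducible. Let $\iota:\overline{\mathcal M}_{g,1}\to\overline{\mathcal M}_{g+1}$ attach a fixed elliptic tail. We claim that $\iota^*D$ is supported on $\overline R$.

Suppose $C\in U$ is smooth and $\iota(C,x)\in D$. Then $\iota(C,x)$ has a limit $\mathfrak g^1_k$. An elliptic curve has no $\mathfrak g^1_1$, so the elliptic aspect has a section vanishing to order at most $k-2$ at $x$. The aspect on $C$ therefore has a section vanishing to order at least $2$. This aspect is base-point-free, so $x$ is a ramification point.

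It remains to exclude boundary components. Let $\Delta_{j:1}$, for $1\le j\le g-1$, be the boundary divisor where the marked point lies on the side of genus $j$. It contains a marked tree of rational curves with $g$ elliptic tails. By (BN), $\iota$ maps this point outside $D$.

For $\Delta_0$, vary one of these $g$ tails in a pencil of plane cubics. The resulting complete curve in $\overline{\mathcal M}_{g+1}$ has degrees $1,12,-1$ on $\lambda,\delta_0,\delta_1$, and degree $0$ on the other $\delta_j$. By (HM) it has degree zero on $D$. It is not contained in $D$, so it misses $D$. It also meets $\iota(\Delta_0)$, and the claim follows.

Now $\iota^*\delta_1=\delta_{g-1:1}-\omega$, so $\iota^*D$ is a positive multiple of the bracket below. By the claim, $\overline R$ is also a multiple of it. The fibre degree $3gN$ of $\overline R$ fixes the scalar:
$$\overline R=\frac{3N}{2g-2}\Big[(g+4)\lambda+g\,\omega-\frac{g+2}6\delta_0-\sum_{j=1}^{g-1}(j+1)(g-j)\delta_{j:1}\Big].$$

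Multiply by $\omega$ and push down to $\overline{\mathcal M}_g$. The class $\omega$ has degree $2j-1$ on a component of genus $j$, and
$$(j+1)(g-j)(2j-1)+(g-j+1)\,j\,(2g-2j-1)=2(g+1)j(g-j)-g.$$
Therefore
$$\sigma_*\pi_*(R\,\omega)=\frac{N}{g-1}\Big[3(g^2+9g-4)\lambda-\frac{g^2+4g-2}{2}\delta_0-3(g+1)\sum_{j\ge1}j(g-j)\delta_j\Big].$$
Subtract $N\kappa$ and divide by two. ∎

## 4. The syzygy bundles and the slope

Let $A$ be a universal line bundle and $L=\omega\otimes A^{-1}$. Assume that on each fibre

$$h^0(A)=2\quad\text{and}\quad L\text{ is globally generated.}\tag{1}$$

This holds over irreducible curves, and in §5 we arrange it over all of $G$. The sheaves $V=\pi_*A$ and $W=\pi_*L$ are then vector bundles of ranks $2$ and $r+1$, compatible with base change, and $R^1\pi_*L=V^\vee$. Set
$$M=\ker(\pi^*W\to L),\qquad F=\wedge^iM\otimes L^2,$$
$$\mathcal A=(\wedge^{i+1}W\otimes W)/\wedge^{i+2}W,\qquad\mathcal B=\pi_*F.$$
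By the Euler sequence, $\mathcal A$ has fibre $H^0(\mathbb P^r,\Omega^i(i+2))$. The Koszul differential gives the restriction map $\phi:\mathcal A\to\mathcal B$.

Put $p=r-i=2i+4$. Since $\det M=L^{-1}$ on a fibre $X$, Serre duality gives

$$H^1(X,F)^\vee\cong H^0(X,\wedge^pM\otimes A).\tag{2}$$

**Lemma 2.** *Let $C$ be an integral curve, $W$ a vector space, and $W\otimes\mathcal O_C\to L$ a surjection onto a line bundle, with kernel $M$. Let $W_0=\ker(W\to H^0(L))$, and let $B$ be a line bundle on $C$.*

*(a) If $h^0(B)\le1$, then $H^0(\wedge^qM\otimes B)=\wedge^qW_0\otimes H^0(B)$.*

*(b) If $h^0(B)=2$ and $\dim W_0\le q-2$, then $H^0(\wedge^qM\otimes B)=0$.*

*Proof.* Let $\partial_x$ denote contraction with the evaluation functional at $x$. For $x$ in any dense open set, these functionals span $W_0^\perp$. A section of $\wedge^qM\otimes B$ is an element of $\wedge^qW\otimes H^0(B)$ whose value at each $x$ is killed by $\partial_x$. This proves (a).

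In (b), the condition reads $\partial_x(\tau_0+f(x)\tau_1)=0$, with $\tau_0,\tau_1\in\wedge^qW$ and $f$ a nonconstant rational function. Contractions anticommute, so $\partial_x\partial_{x'}$ kills both $\tau_0+f(x)\tau_1$ and $\tau_0+f(x')\tau_1$. For general $x,x'$ it therefore kills $\tau_0$ and $\tau_1$. Thus both lie in $W\wedge(\wedge^{q-1}W_0)=0$. ∎

On an irreducible fibre $W_0=0$, so $H^1(F)=0$. Hence $\mathcal B$ is a vector bundle with fibre $H^0(F)$ over irreducible curves.

### The degeneracy locus

On a smooth fibre, $(N_i)$ means that $K_{n,b}(C,L)=0$ for $n\le i$ and $b\ge2$. The standard description of Koszul cohomology gives
$$\operatorname{coker}\phi=K_{i,2},\qquad K_{i,b}\subset H^1(\wedge^{i+1}M\otimes L^{b-1})=H^0(\wedge^{p-1}M\otimes A\otimes L^{3-b})^\vee.$$
The last group vanishes for $b=3$ by Lemma 2, and for $b\ge4$ because $\deg A<\deg L$.

The section ring of $L$ is Cohen–Macaulay of codimension $r-1>i$. The dual of its minimal resolution is again a minimal resolution, so the largest degree of a generator increases strictly at each step. Thus the vanishing of $K_{i,b}$ for all $b\ge2$ implies $(N_i)$.

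So $(N_i)$ holds exactly when $\phi$ is surjective. The next proposition shows that the source and target of $\phi$ have equal dimension.

### Riemann–Roch

Put
$$h=c_1(A)-\tfrac12\pi^*c_1(V),\qquad\mathfrak a=\pi_*h^2,\qquad\mathfrak b=\pi_*(h\,\omega),$$
and
$$P=8i^2+19i+12,\qquad Q=i(4i+5),\qquad S=2(i+2)(2i+3).$$

**Proposition 3.** *The ranks of $\mathcal A$ and $R\pi_*F$ are equal, and*

$$\frac{r(r-1)}{\binom ri}\big(c_1(R\pi_*F)-c_1(\mathcal A)\big)=S\kappa-(30i^2+84i+60)\lambda+Q\mathfrak b-P\mathfrak a.\tag{3}$$

*Proof.* Both ranks equal $3(r+1)\binom ri$, since
$$\operatorname{rk}\mathcal A=(i+1)\binom{r+2}{i+2},\qquad\chi(F)=\binom ri(6r-3i+1-g).$$
The left side of (3) is therefore unchanged when $L$ is twisted by a class from $G$. Twist formally so that $c_1(W)=0$. Then $c_1(\mathcal A)=0$, and $c_1(L)$ becomes $\ell=c_1(L)-\pi^*c_1(W)/(r+1)$.

Pullbacks of classes of codimension at least two do not contribute. Ignoring them, $\operatorname{ch}(\wedge^iM)$ is the coefficient of $x^i$ in $(1+x)^{r+1}/(1+xe^\ell)$. Hence
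$$\operatorname{ch}F=e^{2\ell}\sum_{n=0}^i\binom{r-n}{i-n}(1-e^\ell)^n=\binom ri\Big(1+s_1\ell+\frac{s_2}2\ell^2+\cdots\Big),$$
where
$$s_1=2-\frac ir,\qquad s_2=4-\frac{5i}r+\frac{2i(i-1)}{r(r-1)}.$$
Grothendieck–Riemann–Roch gives
$$c_1(R\pi_*F)-c_1(\mathcal A)=\binom ri\Big(\lambda+\frac{s_2}2\pi_*\ell^2-\frac{s_1}2\pi_*(\ell\,\omega)\Big).$$

Applied to the original $L$, for which $R\pi_*L=W-V^\vee$, it gives $c_1(W)+\frac{r+1}2c_1(V)=\lambda+\frac12(\mathfrak a-\mathfrak b)$. Equivalently,
$$\ell=\omega-h-\frac{\pi^*\big(\lambda+\frac12(\mathfrak a-\mathfrak b)\big)}{r+1}.$$
The fibre degrees of $\omega-h$ and $\omega$ are $3r$ and $4r+2$. So the parenthesis above equals
$$\lambda+\frac{s_2}2(\kappa-2\mathfrak b+\mathfrak a)-\frac{s_1}2(\kappa-\mathfrak b)-s_3\Big(\lambda+\frac{\mathfrak a-\mathfrak b}2\Big),\qquad s_3=\frac{3rs_2-(2r+1)s_1}{r+1}.$$
Multiplied by $r(r-1)=9i^2+21i+12$, the numbers $s_1,s_2,s_3$ become
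$$15i^2+39i+24,\qquad23i^2+67i+48,\qquad39i^2+105i+72.$$
Collecting terms gives (3). ∎

### The slope

Two sections determine $\mathfrak a$ and $\mathfrak b$.

* The evaluation map is a section of $\pi^*V^\vee\otimes A$, and $\mathfrak a=\pi_*c_2(\pi^*V^\vee\otimes A)$.
* The Wronskian is a section of $A^2\otimes\omega\otimes\pi^*\det V^\vee$, a line bundle of class $2h+\omega$.

Over irreducible curves, the first section vanishes nowhere and the second has divisor $R$. So $\mathfrak a=0$ and $\mathfrak b=\xi$ there.

Push (3) forward using Proposition 1, in which
$$Y=\frac{3(3i+5)(2i+5)}{2i+3},\qquad Y_0=\frac{(3i+5)(i+2)}{2i+3}.$$
In the normalization of the theorem we obtain
$$3(i+1)(i+2)\,a=12S-(30i^2+84i+60)+QY=\frac{3(i+1)(4i+7)(6i^2+19i+12)}{2i+3},$$

$$3(i+1)(i+2)\,b_0=S+QY_0=\frac{(i+1)(i+2)(12i^2+31i+18)}{2i+3}.\tag{4}$$

These are the stated values, and
$$6+\frac{12}{g+1}-\frac a{b_0}=\frac{3(2i+3)(3i+4)}{(6i+11)(i+2)(12i^2+31i+18)}>0.$$

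## 5. Extension over reducible curves

Fix $(j,m)$ and use the notation of §2. Define integers with $u_1+u_2=m$ by
$$u_2=-1\quad\text{if }m=1,\qquad u_2=\max(1,\,d_1-2i-3)\quad\text{if }m\ge2.$$
Since $\alpha_1\le j/2<2i+3$, both $u_1$ and $u_2$ are positive when $m\ge2$.

The total space $\mathcal C$ is smooth over $E_{j,m}$, so $A$ extends there, and twisting by the components changes its bidegree at will. **We take the extension of bidegree $(d_1-u_1,\ d_2-u_2)$.**

Define integers $z,w,t$, depending on $(j,m)$, as follows.

| | $z$ | $w$ | $t$ |
|---|---|---|---|
| $m=1$ | $3\alpha_1-1$ | $3(2g_1-1)$ | $0$ |
| $m\ge2$ | $u_1\alpha_1+u_2\alpha_2+u_1u_2$ | $u_1(2g_1-1)+u_2(2g_2-1)$ | $\binom{\alpha_2}{p}$ |

**Proposition 4.** *This extension satisfies (1), and $\mathcal B$ is a vector bundle on $G$. Moreover, summing over all $(j,m)$,*

$$\mathfrak a=\sum zE_{j,m},\qquad\mathfrak b=\xi+\frac12\sum wE_{j,m},\qquad c_1(\mathcal B)=c_1(R\pi_*F)+\sum tE_{j,m}.\tag{5}$$

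*Proof.* Restrict to a disc transverse to $E_{j,m}$. The family is a smooth surface with special fibre $X=C_1+C_2$, where $C_1\cdot C_2=1$ and $C_\nu^2=-1$.

**Step 1: two members of the pencil.** By elementary divisors, the generic pencil has a basis whose members, rescaled by powers of the parameter, reduce to a basis of either aspect [EH1, §2]. Let $Z_1,Z_2$ be the closures of their divisors.

The limit of the $\nu$-th section has divisor $Z_\nu|_{C_1}+(Z_\nu\cdot C_2)y$ on $C_1$, and symmetrically on $C_2$. Its two orders at $y$ thus add up to at least $k$, with equality exactly when $y\notin Z_\nu$. On the other hand, the two aspects have vanishing sequences $(\alpha_2,d_2)$ and $(\alpha_1,d_1)$, with total $2k$.

Hence both $Z_\nu$ miss $y$, and the basis realizes both vanishing sequences. The $Z_\nu$ are disjoint, because the aspects have no base points away from $y$. After renumbering,
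$$Z_\nu|_{C_\nu}\in|A_\nu|,\qquad Z_1\cdot C_2=\alpha_2,\qquad Z_2\cdot C_1=\alpha_1.$$
Comparing bidegrees gives
$$A\cong\mathcal O(Z_1+u_1C_1)\cong\mathcal O(Z_2+u_2C_2),\qquad A|_{C_\nu}=A_\nu(-u_\nu y).$$

We obtain two sections of $A$, with divisors
$$D_1=Z_1+u_1C_1,\qquad D_2=\begin{cases}Z_2+u_2C_2&\text{if }m\ge2,\\ Z_2+C_1&\text{if }m=1.\end{cases}$$
They are independent on $X$. For $m\ge2$, each is nonzero on just one component. For $m=1$, their ratio on $C_2$ is nonconstant.

**Step 2: condition (1).** We first prove:

$$K_{C_\nu}\otimes A_\nu^{-1}(sy)\text{ is globally generated if }s\ge0,\ \ s\notin\{1,m+1\},\ \ s+\alpha_\nu\ge3.\tag{6}$$

A base point $x$ gives a section of $A_\nu(x-sy)$ that does not come from $A_\nu(-sy)$. If $x=y$ and $s\ge1$, then $s-1$ is a vanishing order of $A_\nu$, which is excluded. Otherwise this section and the pencil span a $\mathfrak g^2_{d_\nu+1}$ whose vanishing orders at $y$ sum to at least $m+s$. By (BN) this sum is at most $3+g_\nu-3\alpha_\nu=m+2-\alpha_\nu$. This contradiction proves (6).

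We have $L|_{C_\nu}=K_{C_\nu}\otimes A_\nu^{-1}((u_\nu+1)y)$. If $m=1$, then (6) applies with $s=3$ on $C_1$. It applies with $s=0$ on $C_2$, since $\alpha_2=g_2/2>2$. If $m\ge2$, then $2\le u_\nu+1\le m$, and

$$\alpha_1+u_1-1=\min(d_1-2,\ p-2),\qquad\alpha_2+u_2-1=\max(\alpha_2,\ i+2).\tag{7}$$

So (6) applies on $C_2$, and it applies on $C_1$ unless $d_1=2$. In that case $j=1$ and $L|_{C_1}$ is trivial. Thus $L$ is globally generated on each component, and hence on $X$.

For $m\ge2$, each $A|_{C_\nu}$ has exactly one section. For $m=1$, the bundle $A|_{C_1}$ has none, and $A|_{C_2}=A_2(y)$ has two by (6) with $s=0$. So $h^0(X,A)\le2$. This proves (1), and shows that the sections of Step 1 form a basis of $V$.

**Step 3: the classes $\mathfrak a$ and $\mathfrak b$.** The evaluation section vanishes only over the divisors $E_{j,m}$. So $\mathfrak a$ is supported on them, and its coefficient is the localized second Chern class on our surface, namely $D_1\cdot D_2$. By Step 1,
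$$D_1\cdot D_2=\begin{cases}u_1\alpha_1+u_2\alpha_2+u_1u_2&\text{if }m\ge2,\\ d_1+2\alpha_1-2=3\alpha_1-1&\text{if }m=1.\end{cases}$$
This is $z$.

The Wronskian is the product of our two sections times $d\log f$, where $f$ is their ratio. On either component, $f$ becomes a nonconstant function after rescaling by a power of the parameter. So the relative form $d\log f$ has neither a zero nor a pole along $C_\nu$. The divisor of the Wronskian is therefore $R$ plus the vertical part of $D_1+D_2$. The degree of $\omega$ on this vertical part is $w$, which gives the formula for $\mathfrak b$.

**Step 4: the sheaf $R^1\pi_*F$.** Let $W_\nu\subset H^0(X,L)$ be the space of sections vanishing on $C_\nu$. It plays the role of $W_0$ when Lemma 2 is applied on $C_\nu$. We have $W_2=H^0(K_{C_1}\otimes A_1^{-1}(u_1y))$, and symmetrically for $W_1$.

By Riemann–Roch, for $m\ge2$ the two numbers in (7) are $\dim W_2$ and $\dim W_1$ respectively. For $m=1$, we have $\dim W_2=\alpha_1$. In all cases $\dim W_2\le p-2$. We now use (2).

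*If $m=1$*, a section of $\wedge^pM\otimes A$ vanishes on $C_1$ because $h^0(A|_{C_1})=0$, and on $C_2$ by Lemma 2(b). So $H^1(X,F)=0$.

*If $u_2>1$*, then $\alpha_2<i+2$, so $\dim W_1=i+2<p$ and $t=0$. Lemma 2(a) on both components gives $H^1(X,F)=0$.

*If $u_2=1$*, let $\mathcal C_1\subset\mathcal C$ be the divisor swept out by $C_1$. The group $H^1(X,F(-\mathcal C_1))$ is dual to $H^0(X,\wedge^pM\otimes A(\mathcal C_1))$. The bundle $A(\mathcal C_1)$ restricts to $A_2$ on $C_2$ and to $A_1(-my)$ on $C_1$. A section vanishes on $C_2$ by Lemma 2(b). It then vanishes on $C_1$, because $h^0(A_1(-(m+1)y))=0$. Consequently, near $E_{j,m}$,
$$R^1\pi_*F\cong R^1\pi_*(F|_{\mathcal C_1}).$$
By duality on $C_1$ and Lemma 2(a), the fibres of this sheaf are dual to
$$H^0\big(C_1,\wedge^pM\otimes A_1(-my)\big)\cong\wedge^pW_1,$$
and here $\dim W_1=\alpha_2$.

In every case, then, $R^1\pi_*F$ is a vector bundle of rank $t$ on the smooth divisor $E_{j,m}$. This gives the last formula in (5). Finally, $\pi_*F$ and $R^1\pi_*F$ are locally the kernel and cokernel of a map of vector bundles. The cokernel has projective dimension at most one, so the kernel $\mathcal B$ is locally free. ∎

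## 6. The boundary coefficients

Put

$$\beta_{j,m}=S+Q\Big(Y_j-\frac w2\Big)+Pz-\frac{r(r-1)\,t}{\binom ri}.\tag{8}$$

Substitute (5) into (3) and push forward using Proposition 1. For $j\ge1$ this gives

$$b_j=\frac1{3(i+1)(i+2)}\sum_m\frac{N_{j,m}}N\,\beta_{j,m}.\tag{9}$$

For $j=1$, only $m=2$ occurs. Then $u_1=u_2=1$, $z=3i+5$, $t=1$ and $Y_1-w/2=3i+7$. Hence $\beta_{1,2}=3(i+1)(12i^2+33i+20)$, which gives the stated $b_1$.

The weights $N_{j,m}/N$ sum to one. By (4), the inequality $b_j>b_0$ therefore follows from the two estimates below.

*First, $Y_j-w/2\ge Y_0$.* For $m\ge2$ we have $m\le j+1$ and $u_2\le j$, so
$$w=m(2j-1)+2u_2(g-2j)\le2j(g-j)+j-1.$$
The same bound holds for $m=1$, since $g-j\ge5$. As $Y_j\ge\frac32j(g-j)-\frac12$ and $g\ge10$, we get
$$Y_j-\frac w2\ge\frac{j(g-j-1)}2\ge\frac{g-2}2\ge Y_0.$$

*Second, $Pz>r(r-1)t/\binom ri$.* Since $\alpha_2\le r$, we have $t\le\binom rp=\binom ri$. Also $z\ge2$: for $m=1$ because $\alpha_1\ge1$, and for $m\ge2$ because $z\ge\alpha_2+u_2\ge3$ by (7). Finally, $2P>r(r-1)$.

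This completes the proof of the theorem. ∎

We also recover the consequence for the Slope Conjecture proved in [F1, §4].

**Corollary.** *If $\phi$ is generically invertible, then the closure $\overline{\mathcal Z}$ of the push-forward of its degeneracy divisor over smooth curves has slope at most $a/b_0<6+12/(g+1)$. If $\phi$ is invertible at a general point over $\Delta_1$, the slope equals $a/b_0$.*

*Proof.* The class in the theorem is $\overline{\mathcal Z}+\sum e_j\delta_j$ with all $e_j\ge0$, which gives the first statement. Under the second hypothesis, $e_1=0$. Pencils of plane cubic tails cover a dense subset of $\Delta_1$, so they meet $\overline{\mathcal Z}$ nonnegatively. Since $a-12b_0+b_1=0$, this says $e_1\ge12e_0$. Hence $e_0=0$. ∎
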